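\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{restate}[1]{\renewcommand{\reptitle}{#1}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HM}{\mathit{HM}}
\newcommand{\KHM}{\mathit{KHM}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LOSS}{\widehat{\mathfrak{L}}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Spinc}{\mathrm{Spin}^{c}}

\begin{document}

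\title{Sivek's Legendrian invariant, the LOSS invariants,\\ and Lagrangian cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute Sivek's invariants $\ell_g(\cK)$ of a Legendrian knot in monopole knot homology. For every $g\geq2$ and every knot in a closed contact 3-manifold, $\ell_g(\cK)$ equals $t\,\cL(\cK)+t^{-1}\cL(-\cK)$ up to a unit, where $\cL$ is the monopole version of the invariant of Lisca, Ozsv\'ath, Stipsicz, and Szab\'o. In particular $\ell_g$ is independent of $g$, it is effective, and in $S^3$ it is computable. We then extend its functoriality under Lagrangian concordance to oriented Lagrangian cobordisms of any genus, exact or not, in any strong symplectic cobordism. This proves two conjectures of Sivek and answers a question of Baldwin and Sivek.
\end{abstract}

\section{Introduction}

Floer homology provides several invariants of a Legendrian knot $\cK$ in a closed contact 3-manifold $(Y,\xi)$. On the Heegaard Floer side there is the LOSS invariant $\LOSS(\cK)\in\widehat{\mathit{HFK}}(-Y,K)$ of \cite{LOSS}, which in the standard 3-sphere can be computed from a grid diagram \cite{OST,BVV}. On the monopole side, Sivek \cite{Sivek} used a contact structure on a genus $g$ closure of the knot complement to define elements
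\[
\ell_g(\cK)\in\KHM(-Y,K)\otimes\cR,\qquad g\geq2,
\]
up to automorphism. Here $\cR$ is the Novikov field over $\F=\mathbb{Z}/2\mathbb{Z}$ in a variable $t$. He proved that $\ell_g$ is functorial under Lagrangian concordance when $Y$ is a homology sphere. He conjectured that it is independent of $g$, that it agrees with the LOSS invariant, and that it is functorial under Lagrangian cobordisms of any genus.

Baldwin and Sivek \cite{BS-Leg} later used different contact closures to define a second invariant $\cL(\cK)$ in the same group, and they proved that $\cL$ is equivalent to $\LOSS$ \cite{BS-equiv}. They pointed out that $\ell_g$, unlike $\LOSS$, does not depend on the orientation of $\cK$, and they left open how $\ell_g$ is related to $\cL$ and $\LOSS$ \cite[Section 1.2]{BS-equiv}. Our main result gives the relation. We write $\doteq$ for equality up to a unit of $\cR$.

\begin{restate}{Theorem \ref{thm:main}}
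Let $\cK\subset(Y,\xi)$ be an oriented Legendrian knot and let $g\geq2$. The invariants $\cL(\pm\cK)$ are represented by classes $\cL_\pm(\cK)\in\KHM(-Y,K)$ defined over $\F$, and
\[
\ell_g(\cK)\doteq t\,\cL_+(\cK)+t^{-1}\cL_-(\cK).
\]
In particular, $\ell_g(\cK)=0$ if and only if $\LOSS(\cK)$ and $\LOSS(-\cK)$ both vanish.
\end{restate}

The knot need not be nullhomologous. Since $\cR$ is a field, the last sentence already determines $\ell_g(\cK)$ up to automorphism. It gives \cite[Conjecture 3.6]{Sivek} and the correct replacement for \cite[Conjecture 4.2]{Sivek}, which concerns the stabilizations $S_\pm(\cK)$.

\begin{restate}{Corollary \ref{cor:consequences}}
Up to automorphism, $\ell_g(\cK)$ does not depend on $g$. We have $\ell_g(S_\mp(\cK))\neq0$ if and only if $\LOSS(\pm\cK)\neq0$. In $(S^3,\xi_{\mathrm{std}})$ the invariant $\ell_g$ is algorithmically computable, and it distinguishes some Legendrian knots with the same knot type and classical invariants.
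\end{restate}

We use the formula to prove \cite[Conjecture 6.6]{Sivek} in a stronger form. The cobordism may lie in any strong symplectic cobordism, and neither it nor the ambient 4-manifold has to be exact.

\begin{restate}{Theorem \ref{thm:cobordism}}
Suppose there is a connected, oriented Lagrangian cobordism of any genus from $\cK_0\subset(Y_0,\xi_0)$ to $\cK_1\subset(Y_1,\xi_1)$ in a strong symplectic cobordism. Then there is a homomorphism
\[
\KHM(-Y_1,K_1)\otimes\cR\to\KHM(-Y_0,K_0)\otimes\cR
\]
which takes $\ell_g(\cK_1)$ to $\ell_g(\cK_0)$. More precisely, if $\LOSS(\cK_0)\neq0$ then $\LOSS(\cK_1)\neq0$.
\end{restate}

As in the conjecture, this asserts that a map exists; we do not claim that the map is canonical. For $\cL$ and $\LOSS$, concordances in symplectizations were treated in \cite{BS-Leg,BS-equiv}, and regular concordances in Weinstein cobordisms by Golla and Juh\'asz \cite{GJ}. In positive genus, Baldwin, Lidman, and Wong \cite{BLW} treated decomposable cobordisms between links in $\mathbb{R}^3$, and Juh\'asz, Miller, and Zemke \cite{JMZ} treated ascending surfaces between transverse links. Non-decomposable Lagrangian cobordisms exist in every positive genus \cite{GK}.

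The proof of Theorem \ref{thm:main} does not compare the two kinds of contact closure directly. All three classes in the formula are preserved by the maps associated to contact $(+1)$-surgery in the knot complement. We show that any finite set of Legendrian knots arises by such surgeries from a single knot on a fiber of a surface bundle, for which the three classes lie in a space of dimension two. This forces a linear relation among them, and we find its coefficients by testing it on unknots. Pushing a contact class forward from a fibered manifold is an idea of Ozsv\'ath and Szab\'o \cite{OS-contact}, and a one-dimensional model of this kind is also the basis of \cite{BS-equiv}.

Section \ref{sec:background} collects the results we need from monopole Floer homology, and section \ref{sec:invariants} puts $\ell_g$ and $\cL$ in a common framework. We construct the fibered models in section \ref{sec:models} and prove the formula in section \ref{sec:formula}. Section \ref{sec:cobordism} is about Lagrangian cobordisms.

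As in \cite{Sivek}, script letters denote Legendrian knots and ordinary letters their underlying smooth knots; references to that paper use the numbering of its July 2011 arXiv version. Knots are oriented, and contact manifolds are connected and cooriented. We write $\cU\subset(S^3,\xi_{\mathrm{std}})$ for the unknot with $tb=-1$, and $\cU_\pm=S_\pm(\cU)$ for the unknots with $(tb,r)=(-2,\pm1)$.

\section{Excision and contact invariants in monopole Floer homology\label{sec:background}}

\subsection{Floer's excision theorem}

We write $\HM$ for the ``to'' version of monopole Floer homology \cite{KM-book}. The coefficients are either $\F$ or the local system $\Gamma_\eta$ with fiber $\cR$ determined by a 1-cycle $\eta$. In the second case a cobordism map depends on a 2-chain $\nu$ joining the cycles at the two ends. We use the normalization of \cite{KM-sutured,Sivek}: adding a 2-cycle $\sigma$ to $\nu$ multiplies the contribution of a $\Spinc$ structure $\fs$ by $t^{\langle c_1(\fs),\sigma\rangle}$.

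Only finitely many $\Spinc$ structures have $\HM(Y,\fs)\neq0$. They satisfy the adjunction inequality $|\langle c_1(\fs),R\rangle|\leq2g(R)-2$ for each closed connected oriented surface $R\subset Y$ of positive genus. If all components of a surface $R$ have genus at least 2, then $\HM(Y|R)$ denotes the summand on which $\langle c_1(\fs),R_i\rangle=2g(R_i)-2$ for every component $R_i$. If $Y$ fibers over $S^1$ with connected fiber $R$, then $\HM(Y|R)$ is one-dimensional \cite[Lemma 4.7]{KM-sutured}.

Suppose that $Y$ has one or two components. Let $\Sigma_1,\Sigma_2\subset Y$ be disjoint, homologically independent, closed connected surfaces of equal genus, whose union $\Sigma$ meets every component. Cutting along $\Sigma$ and regluing crosswise gives a pair $(\tilde Y,\tilde\Sigma)$. There is an \emph{excision cobordism} from $Y$ to $\tilde Y$, which is a product away from a neighborhood of $\Sigma$.

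\begin{thm}[{\cite[Theorems 3.1--3.3]{KM-sutured}}]\label{thm:excision}
If the genus is at least 2, the excision cobordism induces an isomorphism $\HM(Y|\Sigma)\to\HM(\tilde Y|\tilde\Sigma)$, with coefficients in $\F$ or in $\Gamma_\eta$ for a cycle $\eta$ disjoint from $\Sigma$. If the genus is 1, and $\eta$ meets each $\Sigma_i$ positively in one point and the gluing matches these points, it induces an isomorphism $\HM(Y;\Gamma_\eta)\to\HM(\tilde Y;\Gamma_{\tilde\eta})$.
\end{thm}

Here the group of a disjoint union is the tensor product of the groups of its components. See \cite[Section 2.2]{Sivek} for these statements in characteristic 2.

\subsection{The contact invariant}

A closed contact manifold $(Y,\xi)$ has an invariant $\psi(\xi)\in\HM(-Y,\fs_\xi)$ with either kind of coefficients, where $c_1(\fs_\xi)=c_1(\xi)$. A \emph{strong symplectic cobordism} $(W,\omega)$ from $(Y_0,\xi_0)$ to $(Y_1,\xi_1)$ is one whose concave end $Y_0$ and convex end $Y_1$ have collars modeled on their symplectizations. We write $W^\dagger$ for the same manifold regarded as a cobordism from $-Y_1$ to $-Y_0$.

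\begin{thm}\label{thm:naturality}
Let $(W,\omega)$ be a strong symplectic cobordism.
\begin{enumerate}
\item \textup{(\cite{HT}; see \cite[Theorem 2.22 and Remark 2.24]{BS-SHM}.)} If $W$ is an exact cobordism, for example the trace of a Legendrian surgery, then the total map $\HM(W^\dagger)$ takes $\psi(\xi_1)$ to $\psi(\xi_0)$. With local coefficients this holds up to a unit.
\item \textup{(\cite[Theorem 1]{Echeverria}.)} In general, $\HM(W^\dagger,\fs_\omega)$ takes $\psi(\xi_1)$ to $\psi(\xi_0)$ with coefficients in $\F$.
\end{enumerate}
\end{thm}

\subsection{Closures of a knot complement}

Fix a standard neighborhood $N$ of an oriented Legendrian knot. Let $\mu,\lambda\subset\partial N$ be the meridian and the longitude given by the contact framing. An \emph{exterior} is a compact connected oriented 3-manifold $M$ whose boundary is identified with $-\partial N$. A Legendrian knot $\cK\subset Y$ has an exterior $M(\cK)=Y\smallsetminus\mathrm{int}(N)$. The embedding of $N$ is unique up to contact isotopy, so we suppress it. If $\cK$ is nullhomologous, its Seifert longitude is $\lambda-tb(\cK)\mu$.

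Let $R$ be a closed oriented surface of genus $g\geq2$, with simple closed curves $\alpha,\beta$ meeting once. Let $Z_g$ be the complement in $R\times S^1$ of a thin neighborhood of $\beta\times\{0\}$. It contains the fiber $R=R\times\{\frac12\}$ and the punctured torus $Q=Z_g\cap(\alpha\times S^1)$. Identify $\partial Z_g$ with $\partial N$ so that $\mu$ is a parallel copy of $\beta$ in $R\times\{0\}$ and $\partial Q=-(\lambda+\mu)$. Then $M\cup Z_g$ is a closure of $M$ with two meridional sutures, in the sense of \cite{KM-sutured}; the auxiliary surface is $R$ cut open along $\beta$. For a 1-cycle $\eta\subset R$ we put
\[
H_g(M)=\HM(-(M\cup Z_g)|{-R}),\qquad H_g(M;\eta)=\HM(-(M\cup Z_g)|{-R};\Gamma_\eta).
\]
Thus $H_g(M(\cK))=\KHM(-Y,K)$. This is $\F$ if $K\subset S^3$ is unknotted, since the closure then fibers with fiber $R$.

These groups carry two kinds of grading. A closed oriented surface $P\subset M$ defines the \emph{$P$-degree} $\langle c_1(\fs),P\rangle$. A surface $\Sigma\subset M$ with boundary $\lambda+\mu$ closes up to $\bar\Sigma=\Sigma\cup Q$ and defines the \emph{$\Sigma$-degree} $\langle c_1(\fs),\bar\Sigma\rangle$.

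Suppose that $M'$ is obtained from $M$ by surgery on a framed link, with trace $X$. The cobordism $(X\cup([0,1]\times Z_g))^\dagger$ gives a map
\[
F_X:H_g(M')\to H_g(M),
\]
and likewise with local coefficients, using $\nu=[0,1]\times\eta$. Given a 2-cycle $\sigma\subset X$, we write $F_X=\sum_kF_{X,k}$, where $F_{X,k}$ is the contribution of the $\Spinc$ structures with $\langle c_1(\fs),\sigma\rangle=k$.

The next lemma records some properties of the isomorphisms that Kronheimer and Mrowka use to prove the invariance of $\KHM$.

\begin{lem}\label{lem:identify}
Let $G\geq g\geq2$ and let $\eta$ be a 1-cycle in the surface $R\subset Z_G$. There are isomorphisms $H_g(M)\otimes\cR\to H_G(M;\eta)$, one for each exterior $M$, which preserve both kinds of grading and commute with all maps $F_X$ and $F_{X,k}$.
\end{lem}
\begin{proof}
First let $G=g$. Apply Theorem \ref{thm:excision} to $(M\cup Z_g)\sqcup(R\times S^1)$ along a copy of $R$ in each component, placing $\eta$ in another fiber of the second component. Fixing a generator of the one-dimensional group of $R\times S^1$, we get an isomorphism $H_g(M)\otimes\cR\to H_g(M;\eta)$. In the excision cobordism, $\bar\Sigma\sqcup(\alpha\times S^1)$ is homologous to the outgoing copy of $\bar\Sigma$. By adjunction, $c_1$ vanishes on the torus $\alpha\times S^1$, so $\Sigma$-degrees are preserved.

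To raise the genus, choose a nonseparating curve $c\subset R$ disjoint from $\alpha\cup\beta$, and a nonseparating curve $c'$ in a surface $R'$ of genus $G-g+1$. Apply Theorem \ref{thm:excision} to $(M\cup Z_g)\sqcup(R'\times S^1)$ along $c\times S^1$ and $c'\times S^1$, using curves dual to $c$ and $c'$ for the local coefficients. The result is $M\cup Z_G$, and its distinguished surface is homologous to $R\sqcup R'$ in the cobordism. By adjunction the isomorphism restricts to the extremal summands, giving $H_g(M;\eta_1)\cong H_G(M;\eta_2)$ for certain curves $\eta_i$. It preserves $\Sigma$-degrees because $\bar\Sigma$ misses the tori. Composing with isomorphisms of the first kind and their inverses gives the required map.

Each cobordism used here is the union of $[0,1]\times M$ with a piece independent of $M$. So it preserves $P$-degrees, and attaching handles to $M$ before or after it gives the same composite cobordism, with the same class $[\sigma]$. The commutativity follows from the composition law.
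\end{proof}

From now on we fix $g$, write $H(M)=H_g(M)$, and use Lemma \ref{lem:identify} to identify each $H_G(M;\eta)$ with $H(M)\otimes\cR$. Under these identifications the maps $F_X$ are defined over $\F$.

\section{The Legendrian knot invariants\label{sec:invariants}}

\subsection{Invariants from caps}

Let $v$ be a nowhere zero section of the contact planes over $N$ which extends the tangent vector of the core.

\begin{defn}
A \emph{cap} is a contact structure $\zeta$ on some $Z_G$, $G\geq g$, which agrees with that of $N$ near the boundary and has $\langle c_1(\zeta),R\rangle=\chi(R)$. It is \emph{normalized} if the Euler number $e(\zeta)$ of $\zeta|_Q$ relative to $v$ is zero. For a Legendrian knot $\cK\subset(Y,\xi)$ and a 1-cycle $\eta\subset R$, we let
\[
c_{\zeta,\eta}(\cK)=\psi(\xi|_{M(\cK)}\cup\zeta)\in H_G(M(\cK);\eta)=H(M(\cK))\otimes\cR.
\]
\end{defn}

Write $\cK\leq\cJ$ if, up to contactomorphism, $\cJ$ is the image of $\cK$ after Legendrian surgery on a link in its complement. Equivalently, $\cK$ is obtained from $\cJ$ by contact $(+1)$-surgeries. This relation is transitive.

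\begin{lem}\label{lem:caps}
Let $\zeta$ be a cap.
\begin{enumerate}
\item If $\cK\leq\cJ$ and $X$ is the trace of the surgery, then $F_X(c_{\zeta,\eta}(\cJ))\doteq c_{\zeta,\eta}(\cK)$.
\item The class $c_{\zeta,\eta}(\cK)$ has $P$-degree $\langle c_1(\xi),P\rangle$ for every closed $P\subset M(\cK)$. If $\cK$ has a Seifert surface $\Sigma$ and $tb(\cK)=-1$, the class has $\Sigma$-degree $r(\cK,\Sigma)+e(\zeta)$.
\item If $c_{\zeta,\eta}(\cU)\neq0$ for some $\eta$, then $\zeta$ is normalized.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is a case of Theorem \ref{thm:naturality}(1). For (2), the class lies in the $\Spinc$ structure of $\xi\cup\zeta$, and the rotation number $r(\cK,\Sigma)$ is the Euler number of $\xi|_\Sigma$ relative to $v$. For (3), take $\Sigma$ to be a disk. Then $\bar\Sigma$ is a torus, so a nonzero class has $\Sigma$-degree zero by adjunction. Since $r(\cU)=0$, we get $e(\zeta)=0$.
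\end{proof}

\subsection{Sivek's invariant}

The construction in \cite[Section 3.1]{Sivek} attaches a thickened surface to $\partial M(\cK)$ along two meridians and then identifies the two resulting boundary components by a diffeomorphism $h$. All of this takes place in a collar of $\partial M(\cK)$ and outside $M(\cK)$. Hence, once $h$ is fixed, it amounts to attaching a contact manifold which does not depend on $\cK$.

We take the $h$ used in the proof of \cite[Proposition 3.8]{Sivek}. For this choice the closure of $M(\cU)$ is $R\times S^1$, with $M(\cU)$ a neighborhood of $\beta\times\{0\}$. Its contact structure is $S^1$-invariant, and the negative region of $R$ is an annulus around $\alpha$. The attached manifold is therefore $Z_g$, equipped with a cap $\zeta_0$.

The local coefficients are given by a curve $\eta\subset R$ meeting each dividing curve once. (This condition is implicit in \cite[Proposition 3.8]{Sivek} and explicit in \cite{BS-SHM}.) By \cite[Proposition 3.4]{Sivek}, regluing along $R$ by an orientation-preserving diffeomorphism which preserves each dividing curve does not change the contact class up to isomorphism. The proof works with or without local coefficients. Some such diffeomorphism $f$ takes $\eta$ to $\pm\beta$, so by regluing with $f$ and $f^{-1}$ on the two sides of $\eta$ we may assume $\eta=\pm\beta$. Thus
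\[
\ell_g(\cK)=c_{\zeta_0,\eta}(\cK),\qquad\eta=\pm\beta.
\]
We fix the sign at the end of the proof of Theorem \ref{thm:main}; the other sign exchanges $t$ and $t^{-1}$ in the formula.

We write $\ell^0_g(\cK)\in H(M(\cK))$ for the invariant of the same closed contact manifold with coefficients in $\F$. We will use two facts about these classes.
\begin{enumerate}
\item[(S1)] $\ell_g(\cU)\neq0$ \cite[Proposition 3.8]{Sivek}. In particular $\zeta_0$ is normalized.
\item[(S2)] $\ell^0_g(\cU_+)=0$ if and only if $\ell^0_g(\cU_-)=0$. Indeed, $\cU_+=-\cU_-$, Sivek's construction does not use the orientation of the knot, and the choice of $h$ does not matter.
\end{enumerate}

\subsection{The Baldwin--Sivek and LOSS invariants\label{sub:BS}}

There are two basic slices which can be attached to $\partial M(\cK)$ to make the dividing curves meridional. They are exchanged by reversing the orientation of $\cK$. Stipsicz and V\'ertesi \cite{SV} showed that the sutured Heegaard Floer contact classes of the resulting manifolds are $\LOSS(\cK)$ and $\LOSS(-\cK)$. We take this as the definition of $\LOSS$ when $\cK$ is not nullhomologous. We have $\LOSS(\cU)\neq0$, and for every $\cK$ we have
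\begin{equation}\label{eq:stab}
\LOSS(S_-(\cK))=\LOSS(\cK),\qquad\LOSS(S_+(\cK))=0,\qquad-S_\pm(\cK)=S_\mp(-\cK);
\end{equation}
see \cite{LOSS,SV,BS-Leg}.

The invariants $\cL(\pm\cK)$ of \cite{BS-Leg} are the monopole contact classes, as defined in \cite{BS-SHM}, of the same two sutured contact manifolds. We recall the recipe from \cite[Section 2.1]{BS-equiv}. Take any closure whose auxiliary surface $T$ has genus at least 2 and whose gluing map matches the two copies of a nonseparating curve $c\subset T$. The contact structure extends over this closure by a construction which depends only on a collar of the boundary. The distinguished surface $R$ is convex, and its negative region is an annulus parallel to $c$. One then takes $\psi$ with local coefficients given by a curve $\eta'\subset T$ dual to $c$. When the genus of $R$ is large enough, depending on the sutured contact manifold, this represents the invariant.

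We apply this to the closure $M(\cK)\cup Z_G$, with $G\geq\max(g,3)$ and with $c$ and $\eta'$ disjoint from $\alpha\cup\beta$. We place the basic slice in a collar of $\partial Z_G$, after an isotopy which matches the positive region of its outer boundary with that of the sutured manifold being closed up. This gives two caps $\zeta^G_\pm$ which do not depend on $\cK$. Write $c^G_\pm=c_{\zeta^G_\pm,\eta'}$.

\begin{thm}[\cite{BS-SHM,BS-equiv}]\label{thm:BS}
For each $\cK$ and all sufficiently large $G$, the class $c^G_\pm(\cK)$ represents $\cL(\pm\cK)$, and it is nonzero if and only if $\LOSS(\pm\cK)\neq0$.
\end{thm}

Choose $G_0$ large enough for the three knots $\cU$ and $\cU_\pm$. By \eqref{eq:stab}, for all $G\geq G_0$ we have
\begin{equation}\label{eq:tests}
c^G_\pm(\cU)\neq0,\qquad c^G_\pm(\cU_\mp)\neq0,\qquad c^G_\pm(\cU_\pm)=0.
\end{equation}
In particular the caps $\zeta^G_\pm$ are normalized.

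\section{Contact surgery and fibered models\label{sec:models}}

\subsection{A common upper bound}

The first half of the next proof is a relative form of a familiar way of building Stein cobordisms from open books; compare \cite{EH-cob}.

\begin{prop}\label{prop:model}
Let $\cK_1,\dots,\cK_m$ be Legendrian knots in closed contact manifolds, with $\cK_1\subset(S^3,\xi_{\mathrm{std}})$. There is a Legendrian knot $\cJ\subset(Y,\xi)$ such that $\cK_i\leq\cJ$ for all $i$ and:
\begin{enumerate}
\item $\cJ$ is nullhomologous and $tb(\cJ)=tb(\cK_1)$;
\item $Y$ fibers over $S^1$ with connected fiber $P$ of genus at least 2, and $\langle c_1(\xi),P\rangle=\chi(P)$;
\item $\cJ$ is a nonseparating curve on a fiber, and the fiber induces its contact framing.
\end{enumerate}
\end{prop}
\begin{proof}
Each $\cK_i$ is a homologically essential curve on a page of a supporting open book, with page framing equal to contact framing \cite[Corollary 4.23]{Etnyre}. Conversely, the open book and the curve determine the Legendrian knot \cite[Section 2.2]{LOSS}. After positive stabilizations we may assume that all the pages have connected boundary and the same genus, at least 2. The curves are then nonseparating. So $\cK_i$ is given by a triple $(S,\phi_i,\kappa)$ in which the page $S$ and the oriented curve $\kappa\subset S$ do not depend on $i$.

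Let $\delta$ be the boundary Dehn twist of $S$. It is central. By the chain relation, $\delta$ and $\delta\tau_c^{-1}$ are products of positive Dehn twists about nonseparating curves, for every nonseparating $c$. Twists about nonseparating curves generate the mapping class group, so for large $n$ every $\phi_i^{-1}\phi_1\delta^n$ is such a product. We realize its factors by Legendrian surgeries on curves in distinct pages, none containing $\cK_i$. This shows that $\cK_i\leq\cJ'$ for all $i$, where $\cJ'$ is given by $(S,\phi_1\delta^n,\kappa)$.

The ambient manifold of $\cJ'$ is obtained from $S^3$ by surgery on the binding of $(S,\phi_1)$. The knot $\cK_1$ has linking number zero with that binding, so it has a Seifert surface which avoids it. Hence $\cJ'$ has a Seifert surface $\Sigma$ disjoint from a neighborhood of its own binding $B$, and $tb(\cJ')=tb(\cK_1)$.

The transverse knot $B$ has self-linking number $2g(S)-1$. Inside the given neighborhood of $B$, choose a Legendrian approximation, so that $tb-r=2g(S)-1$. Connected sum with a small right-handed trefoil having $(tb,r)=(1,0)$ raises $tb$ by 2 and the genus by 1, and it fixes $r$. Do this until $tb\geq1$, and then stabilize negatively until $tb=1$. The result is a fibered Legendrian knot of some genus $p\geq2$ with $tb=1$ and $r=2-2p$. One of its fibers contains $\cJ'$ as a nonseparating curve and induces the contact framing on it.

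Legendrian surgery on this knot is topologically $0$-surgery. It yields a surface bundle $Y$ whose fiber $P$ is the capped-off page, and $\langle c_1(\xi),P\rangle=r=\chi(P)$ by \cite[Proposition 2.3]{Gompf}. The surface $\Sigma$ survives, so the image $\cJ$ of $\cJ'$ has all the stated properties.
\end{proof}

\begin{defn}
A \emph{model} is a nullhomologous Legendrian knot $\cJ$ with $tb(\cJ)=-1$ which satisfies (2) and (3) above and has $\cU,\cU_+,\cU_-\leq\cJ$.
\end{defn}

Taking $\cK_1=\cU$ in Proposition \ref{prop:model}, we see that every finite set of Legendrian knots lies below a model.

\subsection{The Floer homology of a model}

Let $\cJ$ be a model, with exterior $M$ and Seifert surface $\Sigma$, and let $P\subset M$ be a fiber. Put $\bar Y=M\cup Z_g$, and let
\[
V=\HM(-\bar Y|(-P)\cup(-R))\subset H(M)
\]
be the summand of $P$-degree $\chi(P)$.

\begin{prop}\label{prop:dimension}
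The space $V$ has dimension 4, and its part in any one $\Sigma$-degree has dimension at most 2.
\end{prop}
\begin{proof}
We first compute $\dim V$. Excision along $P$ with a mapping torus changes the monodromy of $Y$ without changing this dimension. So we may replace $\bar Y$ by
\[
\big((P\times S^1)\smallsetminus N(J)\big)\cup\big((R\times S^1)\smallsetminus N(\beta)\big).
\]
Choose curves $c_1,\eta_1\subset P\smallsetminus J$ meeting once, and curves $c_2,\eta_2\subset R\smallsetminus\beta$ meeting once. As in Lemma \ref{lem:identify}, passing to the local system $\Gamma_{\eta_1+\eta_2}$ does not change the dimension. Now apply Theorem \ref{thm:excision} along $c_1\times S^1$ and $c_2\times S^1$. The surfaces $P$ and $R$ join into a connected surface $R''$, which is homologous to $P\sqcup R$ in the excision cobordism and has $\chi(R'')=\chi(P)+\chi(R)$. By adjunction, $V\otimes\cR$ is identified with the extremal summand for $R''$.

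The new manifold, with distinguished surface $R''$, is a closure of a collar $T^2\times[-1,1]$ of $\partial M$. The auxiliary surface is $R''$ cut open along $J$ and $\beta$, which is connected. The sutures are two copies of $\lambda$ on one boundary torus and two copies of $\mu$ on the other. Since $\lambda$ and $\mu$ meet once, this sutured manifold is the exterior of the Hopf link with meridional sutures. Its sutured Floer homology is the link Floer homology of the Hopf link \cite[Proposition 9.2]{Juhasz}, which has dimension 4. Sutured monopole homology has the same dimension \cite{BS-equiv}, so $\dim V=4$.

Return to the original $\bar Y$. It is enough to show that $V$ is one-dimensional in its highest $\Sigma$-degree and in its lowest. These two degrees are then distinct, and all other degrees together contribute dimension 2. We will do so by finding fibrations of $\bar Y$ with fibers in the classes $\pm[\bar\Sigma]+n([P]+[R])$.

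Let $T^2\times[-1,0]$ be the half of the collar which lies in $M$, and let $\partial_\lambda,\partial_\mu$ be the linear vector fields on $T^2$ in the directions $\lambda,\mu$. Let $\pi:Y\to\mathbb{R}/\mathbb{Z}$ be the fibration, with $\pi(J)=0$ and $P=\pi^{-1}(\frac12)$. Since $\lambda$ is the fiber framing of $J$, we may choose the collar so that on $T^2\times[-1,0]$ the map $\pi$ is close to $0$ and is invariant under $\partial_\lambda$. There, multiply it by a cutoff function of the collar coordinate which is $1$ near $-1$ and $0$ near $0$. Extend it by zero over $Z_g$. Its derivative is a closed 1-form $\omega_P$ on $\bar Y$ dual to $P$. This form is nowhere zero on $M$ outside the open collar, it kills $\partial_\lambda$ on $T^2\times[-1,0]$, and it vanishes on $Z_g$.

The same construction, applied to $Z_g\subset R\times S^1$, gives a closed form $\omega_R$ dual to $R$. It is nowhere zero on $Z_g$ outside the open collar, it kills $\partial_\mu$ on $T^2\times[0,1]$, and it vanishes on $M$.

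Let $\theta$ be a closed 1-form dual to $\bar\Sigma$ which on the collar is the pullback of a linear form on $T^2$. Since $\bar\Sigma$ meets $T^2$ in $\lambda+\mu$, the periods of $\theta$ on $\lambda$ and on $\mu$ are each $\pm1$. Consider
\[
\pm\theta+n(\omega_P+\omega_R).
\]
This form is nonzero on $\partial_\lambda$ over $T^2\times[-1,0]$ and on $\partial_\mu$ over $T^2\times[0,1]$. For large integers $n$ it has no zeros outside the collar either. Its periods are integers and its period on $\mu$ is $\pm1$. It therefore defines a fibration of $\bar Y$ over $S^1$, with connected fiber $\Phi$ in the class $\pm[\bar\Sigma]+n([P]+[R])$.

For large $n$, the $\Spinc$ structures supporting $V$ have $\langle c_1,\Phi\rangle\neq0$, so $\Phi$ has genus at least 2. Thus $\HM(-\bar Y|{-\Phi})$ is one-dimensional. By adjunction, it is the part of $\HM(-\bar Y)$ on which $\langle c_1,\Phi\rangle$ is smallest. Now $V$ is the part on which $\langle c_1,P+R\rangle$ is smallest, and only finitely many $\Spinc$ structures occur. So for large $n$, $\HM(-\bar Y|{-\Phi})$ is the part of $V$ on which $\pm\langle c_1,\bar\Sigma\rangle$ is smallest. The two signs give the claim.
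\end{proof}

Let $E(\cJ)\subset V$ be the part of $\Sigma$-degree $r(\cJ,\Sigma)$. By Lemma \ref{lem:caps}(2) and Proposition \ref{prop:dimension},
\begin{equation}\label{eq:E}
\dim_\F E(\cJ)\leq2,\qquad c_{\zeta,\eta}(\cJ)\in E(\cJ)\otimes\cR\quad\text{for every normalized cap }\zeta.
\end{equation}

\section{The formula for $\ell_g$\label{sec:formula}}

\subsection{A linear relation}

\begin{prop}\label{prop:linear}
Every Legendrian knot $\cK$ has classes $\cL_\pm(\cK)\in H(M(\cK))$ with the following properties.
\begin{enumerate}
\item $c^G_\pm(\cK)\doteq\cL_\pm(\cK)$ for all $G\geq G_0$. Hence $\cL_\pm(\cK)$ represents $\cL(\pm\cK)$, and it is nonzero if and only if $\LOSS(\pm\cK)\neq0$.
\item If $\cK\leq\cJ$ with trace $X$, then $F_X(\cL_\pm(\cJ))=\cL_\pm(\cK)$.
\item If $\cJ$ is a model, then $\cL_+(\cJ)$ and $\cL_-(\cJ)$ form a basis of $E(\cJ)$.
\item For each normalized cap $\zeta$ and each $\eta$ there are constants $a,b\in\cR$ such that $c_{\zeta,\eta}(\cK)\doteq a\cL_+(\cK)+b\cL_-(\cK)$ for all $\cK$.
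\end{enumerate}
\end{prop}
\begin{proof}
Let $\cJ$ be a model, and let $X_\pm$ be traces for the relations $\cU_\pm\leq\cJ$. Consider
\[
(F_{X_-},F_{X_+}):E(\cJ)\to H(M(\cU_-))\oplus H(M(\cU_+))=\F\oplus\F.
\]
For $G\geq G_0$ the classes $c^G_\pm(\cJ)$ lie in $E(\cJ)\otimes\cR$. By Lemma \ref{lem:caps}(1) and \eqref{eq:tests}, this map sends $c^G_+(\cJ)$ to a nonzero multiple of $(1,0)$ and $c^G_-(\cJ)$ to a nonzero multiple of $(0,1)$. By \eqref{eq:E} it is an isomorphism. Let $e_+,e_-\in E(\cJ)$ be the preimages of $(1,0)$ and $(0,1)$. Then $c^G_\pm(\cJ)\doteq e_\pm$.

Given $\cK$, choose a model $\cJ\geq\cK$ with trace $X$, and set $\cL_\pm(\cK)=F_X(e_\pm)$. Lemma \ref{lem:caps}(1) gives $c^G_\pm(\cK)\doteq\cL_\pm(\cK)$ for all $G\geq G_0$. Two vectors defined over $\F$ which agree up to a unit of $\cR$ are equal. So $\cL_\pm(\cK)$ does not depend on the choices, and (1), (2) and (3) follow from Theorem \ref{thm:BS} and Lemma \ref{lem:caps}(1).

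For (4), fix a model $\cJ_0$. By \eqref{eq:E} and (3) we can write $c_{\zeta,\eta}(\cJ_0)=a\cL_+(\cJ_0)+b\cL_-(\cJ_0)$. Given $\cK$, choose a model $\cJ$ above both $\cK$ and $\cJ_0$, and write $c_{\zeta,\eta}(\cJ)=a'\cL_+(\cJ)+b'\cL_-(\cJ)$. Mapping to $\cJ_0$ shows that $(a',b')\doteq(a,b)$. Mapping to $\cK$ then gives the relation.
\end{proof}

\subsection{The coefficients}

To find $a$ and $b$ for Sivek's cap we use knots with $tb=-2$, for which the local system is trivial. Let $\cJ$ be a Legendrian knot with Seifert surface $\Sigma$ and $tb(\cJ)=-2$. Suppose that $\cU'\leq\cJ$ with trace $X$, where $\cU'$ is $\cU_+$ or $\cU_-$. If $D$ is a Seifert disk for $\cU'$, then
\[
\sigma=\Sigma\cup\big([0,1]\times(\lambda+2\mu)\big)\cup(-D)
\]
is a 2-cycle in $X$. We use it to define the maps $F_{X,k}$.

\begin{lem}\label{lem:homogeneous}
In this situation $F_{X,k}(\cL_\pm(\cJ))=0$ unless $k=r(\cJ,\Sigma)-r(\cU')$.
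\end{lem}
\begin{proof}
By Lemma \ref{lem:identify} we may work with $c^G_\pm(\cJ)\in H_G(M(\cJ);\eta')$. For the caps $\zeta^G_\pm$, the dividing set of $R$ is parallel to $c$ and so may be taken disjoint from $\beta$. Thus $\beta$ has a Legendrian realization on a parallel copy of $R$, with contact framing equal to surface framing. Contact $(+1)$- or $(-1)$-surgery on it reglues $Z_G$ by a Dehn twist about $\beta$. Since $\alpha$ meets $\beta$ once and $\beta$ is homologous to $\mu$, one of the two surgeries gives a contact manifold $Z'$ in which $-(\lambda+2\mu)$ bounds a 2-chain $Q'$.

As in \cite[Lemma 3.5]{Sivek}, the trace of this surgery induces an isomorphism between the $R$-extremal groups of $M\cup Z_G$ and $M\cup Z'$, because $R$ is compressible in the third manifold of the surgery exact triangle. This isomorphism matches the contact classes up to a unit, by Theorem \ref{thm:naturality}(1). It commutes with $F_{X,k}$ because the cobordism is a product over $M$. So we may use $Z'$ in place of $Z_G$.

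Now $\sigma$ is homologous to the difference of the cycles $\Sigma+Q'$ and $D+Q'$, which lie in the two ends of $X\cup([0,1]\times Z')$. Hence $\langle c_1(\fs),\sigma\rangle$ depends only on the restriction of $\fs$ to the ends. The contact class of $\cJ$ lies in a single $\Spinc$ structure, and so does the one-dimensional target. Therefore at most one $F_{X,k}$ is nonzero on this class. If one is, then the image is a nonzero multiple of the contact class of $\cU'$. The $\Spinc$ structures at both ends are then those of the contact structures. The contributions of $Q'$ cancel, and $k=r(\cJ,\Sigma)-r(\cU')$.
\end{proof}

\begin{thm}\label{thm:main}
For every Legendrian knot $\cK$ and every $g\geq2$,
\[
\ell_g(\cK)\doteq t\,\cL_+(\cK)+t^{-1}\cL_-(\cK)\qquad\text{and}\qquad\ell^0_g(\cK)=\cL_+(\cK)+\cL_-(\cK).
\]
In particular, $\ell_g(\cK)=0$ if and only if $\LOSS(\cK)$ and $\LOSS(-\cK)$ both vanish.
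\end{thm}
\begin{proof}
The cap $\zeta_0$ is normalized, so Proposition \ref{prop:linear}(4) gives $a,b\in\cR$ with $\ell_g\doteq a\cL_++b\cL_-$. The same proof over $\F$ gives $a_0,b_0\in\F$ with $\ell^0_g=a_0\cL_++b_0\cL_-$. Evaluating on $\cU_\mp$, we find
\[
\ell_g(\cU_-)\doteq a,\qquad\ell_g(\cU_+)\doteq b,\qquad\ell^0_g(\cU_-)=a_0,\qquad\ell^0_g(\cU_+)=b_0.
\]

In $Z_g$ the curve $\lambda+\mu$ is nullhomologous and $\beta$ is homologous to $\mu$. Fix a 2-chain $C\subset Z_g$ with $\partial C=\beta-(\lambda+2\mu)$. If $M$ is the exterior of a knot $\cK$ with $tb=-2$ and Seifert surface $\Sigma$, then $\eta$ bounds $\pm(C+\Sigma)$ in $M\cup Z_g$. The product cobordism, equipped with this 2-chain, induces an isomorphism
\[
T_M:H(M)\otimes\cR\to H_g(M;\eta)=H(M)\otimes\cR,
\]
and $T_M(\ell^0_g(\cK))\doteq\ell_g(\cK)$ by Theorem \ref{thm:naturality}(1).

By (S1), $a$ and $b$ are not both zero. Applying $T_M$ to $\cU_\pm$, we see that $a_0$ and $b_0$ are not both zero. By (S2) they are equal, so $a_0=b_0=1$. This proves the formula for $\ell^0_g$.

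Next, Proposition \ref{prop:model} provides a nullhomologous knot $\cJ\geq\cU_\pm$ with $tb(\cJ)=-2$. Let $X_\pm$ be the traces, let $\Sigma$ be a Seifert surface, and put $r=r(\cJ,\Sigma)$. The exteriors of $\cU_+$ and $\cU_-$ are diffeomorphic relative to their boundaries. We identify both with a single exterior $M_*$ containing a Seifert disk $D$. Since $H(M_*)=\F$, the map $T_{M_*}$ is multiplication by a unit $u\in\cR$.

The maps $F_{X_\pm}\circ T_{M(\cJ)}$ and $T_{M_*}\circ F_{X_\pm}$ are induced by the same cobordism with two different 2-chains. The difference of these chains is homologous to $\epsilon\sigma$, where $\sigma$ is the cycle of Lemma \ref{lem:homogeneous}. The sign $\epsilon$ is the same for $X_+$ and $X_-$, and it changes when $\eta$ is reversed. Therefore
\[
F_{X_\pm}\circ T_{M(\cJ)}=u\sum_kt^{\epsilon k}F_{X_\pm,k}.
\]
Rescale $(a,b)$ so that $T_{M(\cJ)}(\ell^0_g(\cJ))=a\cL_+(\cJ)+b\cL_-(\cJ)$, and apply this identity to $\ell^0_g(\cJ)=\cL_+(\cJ)+\cL_-(\cJ)$. By Proposition \ref{prop:linear}(2), the left side is $a$ for $X_-$ and $b$ for $X_+$. On the right side we have $F_{X_\pm}(\ell^0_g(\cJ))=1$, and by Lemma \ref{lem:homogeneous} only $k=r\mp1$ contributes. Thus
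\[
a=u\,t^{\epsilon(r+1)},\qquad b=u\,t^{\epsilon(r-1)}.
\]
Orienting $\eta$ so that $\epsilon=1$ gives $(a,b)\doteq(t,t^{-1})$.

Finally, $t$ and $t^{-1}$ are linearly independent over $\F$, and the classes $\cL_\pm(\cK)$ are defined over $\F$. So $\ell_g(\cK)$ vanishes exactly when both classes do.
\end{proof}

\begin{rem}
For the unknot the formulas read $\ell_g(\cU)\doteq t+t^{-1}$ and $\ell^0_g(\cU)=0$. The second recovers the vanishing noted in \cite[Remark 3.9]{Sivek}. Together with \eqref{eq:stab}, the theorem also recovers $\ell_g(S_+S_-(\cK))=0$ \cite[Proposition 4.3]{Sivek}. Neither fact was used in the proof.
\end{rem}

\subsection{Stabilization and connected sums}

\begin{cor}\label{cor:consequences}
Up to automorphism, $\ell_g(\cK)$ does not depend on $g$. We have $\ell_g(S_\mp(\cK))\neq0$ if and only if $\LOSS(\pm\cK)\neq0$. In $(S^3,\xi_{\mathrm{std}})$ the invariant $\ell_g$ is algorithmically computable, and it distinguishes some Legendrian knots with the same knot type and classical invariants.
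\end{cor}
\begin{proof}
An element of a vector space is determined up to automorphism by whether it vanishes, and the criterion in Theorem \ref{thm:main} does not involve $g$. The second claim follows from \eqref{eq:stab}. In $S^3$ the classes $\LOSS(\pm\cK)$ agree with the grid invariants of \cite{OST}, by \cite{BVV}, and these are computable. Ng, Ozsv\'ath, and Thurston \cite{NOT} found two representatives of $m(10_{132})$ with equal classical invariants such that $\LOSS$ vanishes for exactly one. Their negative stabilizations are distinguished by $\ell_g$.
\end{proof}

Since $\ell_g(\cU_\pm)\neq0$ and $\ell_g(\cU_+\#\cU_-)=0$, the product formula for connected sums proposed after \cite[Conjecture 3.6]{Sivek} does not hold. In section \ref{sec:cobordism} we need a statement about one orientation at a time. For nullhomologous $\cK$ it follows from \cite[Theorem 7.1]{LOSS}; we give a proof which covers every $\cK$.

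\begin{lem}\label{lem:sum}
Let $\cK'$ be nullhomologous with $tb(\cK')\geq-1$. If $\LOSS(\cK)$ and $\LOSS(\cK')$ are nonzero, then so is $\LOSS(\cK\#\cK')$.
\end{lem}
\begin{proof}
Stabilization commutes with connected sum \cite{EH-sum}, so by \eqref{eq:stab} we may assume that $tb(\cK')=-1$. Let $M'$ be the exterior of $\cK'$ and $\Sigma'$ a Seifert surface.

For any Legendrian knot $\cK''$, the exterior of $\cK''\#\cK'$ is the union of $M(\cK'')$, $M'$, and the product of a pair of pants with the circle $\mu$. The contact framing of a connected sum is the sum of the contact framings plus one, so the three curves $\lambda+\mu$ cobound a pair of pants. Hence $M(\cK''\#\cK')\cup Z_g$ is obtained from $R\times S^1$ by replacing neighborhoods of two copies of $\beta$, in different fibers, with $M(\cK'')$ and $M'$. This is the result of excision along $R$ in $(M(\cK'')\cup Z_g)\sqcup(M'\cup Z_g)$. Theorem \ref{thm:excision} gives an identification
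\[
H(M(\cK''\#\cK'))=H(M(\cK''))\otimes H(M').
\]
As in Lemma \ref{lem:identify}, it commutes with surgery maps in $M(\cK'')$ and preserves $P$-degrees. If $\cK''$ has $tb=-1$ and Seifert surface $\Sigma$, then the degree for the boundary sum $\Sigma\natural\Sigma'$ is the sum of the $\Sigma$- and $\Sigma'$-degrees, since the closed surfaces are homologous in the excision cobordism.

Choose a model $\cJ\geq\cK$, and let $p$ be the projection of $H(M')$ to $\Sigma'$-degree $r(\cK',\Sigma')$. Rotation numbers add under connected sum. So Lemma \ref{lem:caps}(2) shows that $(1\otimes p)\cL_+(\cJ\#\cK')$ lies in $E(\cJ)\otimes H(M')$, and we can write it as $\cL_+(\cJ)\otimes x+\cL_-(\cJ)\otimes y$. By Proposition \ref{prop:linear}(2), every $\cK''\leq\cJ$ satisfies
\[
(1\otimes p)\cL_+(\cK''\#\cK')=\cL_+(\cK'')\otimes x+\cL_-(\cK'')\otimes y.
\]
For $\cK''=\cU_+$ the connected sum is $S_+(\cK')$, so the left side is zero and $y=0$. For $\cK''=\cU$ the class $\cL_+(\cU\#\cK')$ is nonzero of degree $r(\cK',\Sigma')$, while $H(M(\cU))$ lies in degree zero. So the left side is nonzero, and $x\neq0$. Taking $\cK''=\cK$ finishes the proof.
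\end{proof}

\section{Lagrangian cobordism\label{sec:cobordism}}

\begin{defn}
Let $(W,\omega)$ be a strong symplectic cobordism from $(Y_0,\xi_0)$ to $(Y_1,\xi_1)$. A \emph{Lagrangian cobordism} from $\cK_0\subset Y_0$ to $\cK_1\subset Y_1$ is a compact, connected, oriented, embedded Lagrangian surface $L\subset W$ with $\partial L=K_1\sqcup-K_0$ which is a cylinder over $\cK_i$ in the symplectization collar of $Y_i$. It is a \emph{concordance} if it has genus zero.
\end{defn}

This includes Chantraine's cobordisms in symplectizations \cite{Chantraine}, which are the ones considered in \cite{Sivek}.

\begin{thm}\label{thm:cobordism}
Suppose there is a Lagrangian cobordism from $\cK_0$ to $\cK_1$. If $\LOSS(\cK_0)\neq0$ then $\LOSS(\cK_1)\neq0$. Consequently there is a homomorphism
\[
\KHM(-Y_1,K_1)\otimes\cR\to\KHM(-Y_0,K_0)\otimes\cR
\]
which takes $\ell_g(\cK_1)$ to $\ell_g(\cK_0)$.
\end{thm}

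For concordances we use the cut-and-paste construction of \cite[Theorem 6.3]{Sivek} and \cite{BS-Leg}. The formula for $\ell^0_g$ lets us avoid local coefficients, so that Theorem \ref{thm:naturality}(2) applies and exactness is not needed.

\begin{lem}\label{lem:concordance}
If there is a Lagrangian concordance $L\subset W$ from $\cK_0$ to $\cK_1$ and $\LOSS(\cK_0)\neq0$, then $\LOSS(\cK_1)\neq0$.
\end{lem}
\begin{proof}
Write the collars of $W$ as $[0,\delta)\times Y_0$ and $(1-\delta,1]\times Y_1$, with symplectic forms $d(e^s\alpha_i)$ for suitable contact forms $\alpha_i$. A neighborhood of $\cK_i$ in $(Y_i,\alpha_i)$ is strictly contactomorphic to a neighborhood $O$ of the zero section in $(J^1S^1,\alpha_{\mathrm{std}})$, respecting the orientation of the knot. The resulting parametrizations of the two ends of $L$ extend to a diffeomorphism $[0,1]\times S^1\to L$. After we shrink $O$ and $\delta$, the relative Lagrangian neighborhood theorem extends this to a symplectic embedding
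\[
([0,1]\times O,\ d(e^s\alpha_{\mathrm{std}}))\hookrightarrow W
\]
which agrees with the given embeddings in the collars.

Let $N\subset\mathrm{int}(O)$ be a standard neighborhood of a negative stabilization of the zero section. Extend $\alpha_{\mathrm{std}}$ from $O\smallsetminus N$ to a contact form $\alpha'$ on $(O\smallsetminus N)\cup Z_g$ which defines $\zeta_0$ on $Z_g$. In $W$, replace $[0,1]\times N$ by $([0,1]\times Z_g,d(e^s\alpha'))$. The result is a strong symplectic cobordism from Sivek's closure for $S_-(\cK_0)$ to his closure for $S_-(\cK_1)$. By Theorem \ref{thm:naturality}(2), it induces a map taking $\ell^0_g(S_-(\cK_1))$ to $\ell^0_g(S_-(\cK_0))$.

By Theorem \ref{thm:main} and \eqref{eq:stab}, we have $\ell^0_g(S_-(\cK_i))=\cL_+(S_-(\cK_i))$, and this is nonzero exactly when $\LOSS(\cK_i)\neq0$.
\end{proof}

Since the ambient cobordism is arbitrary, we can move the genus of $L$ into the concave end. We use Weinstein handles which contain Lagrangian handles, as in \cite{EGL}.

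\begin{lem}\label{lem:genus}
Let $L\subset W$ be a Lagrangian cobordism of genus $h\geq1$ from $\cK_0$ to $\cK_1$. There is a nullhomologous Legendrian knot $\cB\subset\#^{2h}(S^1\times S^2)$, with $tb(\cB)=2h-1$ and $\LOSS(\cB)\neq0$, and a Lagrangian concordance from $\cK_0\#\cB$ to $\cK_1$ in a strong symplectic cobordism.
\end{lem}
\begin{proof}
In $\mathbb{R}^4$ with Darboux coordinates $(q_1,q_2,p_1,p_2)$, the Lagrangian plane $\{p_1=p_2=0\}$ is tangent to the radial Liouville field of a Weinstein 0-handle. It is also tangent to the Liouville field
\[
-q_1\partial_{q_1}+2p_1\partial_{p_1}+\tfrac12(q_2\partial_{q_2}+p_2\partial_{p_2})
\]
of a Weinstein 1-handle. So a 1-handle attached at two points of the Legendrian boundary of a Lagrangian surface can be made to add a band to that surface.

Using one 0-handle and $2h$ such 1-handles, build a Weinstein domain $\Delta$ containing an oriented Lagrangian surface $S$ of genus $h$ with connected Legendrian boundary $\cB$. The domain is a disk bundle over $S$, so $(\Delta,S)$ is diffeomorphic to $(S\times D^2,S\times\{0\})$. Hence $B\subset\partial\Delta=\#^{2h}(S^1\times S^2)$ is a fibered knot of genus $h$.

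Since $\cB$ bounds the oriented Lagrangian $S$ and $H_2(\Delta)=0$, we have $tb(\cB)=2h-1$ and $r(\cB)=0$ \cite{Chantraine}. Its positive transverse pushoff therefore has self-linking number $2h-1$. The contact structure on $\partial\Delta$ is Stein fillable, so it is tight and has no Giroux torsion \cite{Gay}. In such a manifold, a fibered transverse knot which attains the Bennequin bound is, up to contactomorphism, the binding of a supporting open book \cite{EVHM}. A connected binding has nonzero hat invariant \cite{VelaVick}. Thus $\LOSS(\cB)\neq0$.

Now join $\Delta$ to a piece $[0,1]\times Y_0$ of the symplectization by one more 1-handle, with feet on $\cB$ and on $\{1\}\times\cK_0$, compatibly with the orientations. This gives a Weinstein cobordism $W_0$ containing a genus $h$ Lagrangian cobordism $L_0$ from $\cK_0$ to the Legendrian connected sum $\cK_0\#\cB\subset Y_0\#\partial\Delta$. The Liouville field is tangent to $L_0$. The points which do not flow to the convex end form a compact graph $\Theta\subset L_0$.

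Embed $L_0$ in $L$ as the complement of a collar of $K_1$, by an orientation-preserving map which is the identity near $K_0$. By the relative Lagrangian neighborhood theorem, there is a neighborhood $\Omega$ of $Y_0\cup\Theta$ in $W_0$ and a symplectic embedding $j:\Omega\to W$ which extends this map, is the identity near $Y_0$, and satisfies $j^{-1}(L)=L_0\cap\Omega$.

By using a thinner collar and thinner handles, we find a subcobordism $W_0'\subset\Omega$ containing $Y_0\cup\Theta$ whose upper boundary is transverse to the Liouville field. The Liouville flow identifies this boundary with the convex end of $W_0$, and identifies its intersection with $L_0$ with $\cK_0\#\cB$. The closure of $W\smallsetminus j(W_0')$ is then a strong symplectic cobordism from $Y_0\#\partial\Delta$ to $Y_1$. It meets $L$ in an annulus, which is tangent to the Liouville field near the concave end. This annulus is the required concordance.
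\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cobordism}]
Suppose that $\LOSS(\cK_0)\neq0$. If the genus is zero, apply Lemma \ref{lem:concordance}. Otherwise let $\cB$ be as in Lemma \ref{lem:genus}. Then $\LOSS(\cK_0\#\cB)\neq0$ by Lemma \ref{lem:sum}, and so $\LOSS(\cK_1)\neq0$ by Lemma \ref{lem:concordance}.

Reversing the orientation of $L$ gives the same implication for $-\cK_0$ and $-\cK_1$. By Theorem \ref{thm:main}, if $\ell_g(\cK_1)=0$ then $\ell_g(\cK_0)=0$. Over the field $\cR$, this is equivalent to the existence of a linear map taking $\ell_g(\cK_1)$ to $\ell_g(\cK_0)$.
\end{proof}

The following extends \cite[Corollary 6.5]{Sivek}, which concerns disks in $B^4$.

\begin{cor}
If $\cK\subset(Y,\xi)$ bounds an oriented Lagrangian surface, cylindrical near its boundary, in a strong symplectic filling of $(Y,\xi)$, then $\ell_g(\cK)\neq0$.
\end{cor}
\begin{proof}
Discard any closed components and remove a small Darboux ball centered on the surface. This leaves a Lagrangian cobordism from $\cU$ to $\cK$, and $\ell_g(\cU)\neq0$.
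\end{proof}

\begin{rem}
Although $\ell_g$ is an invariant of unoriented knots, Theorem \ref{thm:cobordism} fails for nonorientable cobordisms. Some Legendrian figure-eight knot $\cK$ has a decomposable nonorientable filling \cite[Theorem 1.4]{nonorientable}, and deleting its first birth gives a cobordism from $\cU$ to $\cK$. Every Legendrian figure-eight knot has $tb+|r|\leq-3$. By \cite{OST}, the classes $\LOSS(\pm\cK)$ therefore have negative Alexander grading, and Maslov grading equal to twice the Alexander grading. The knot Floer homology of the figure-eight knot is supported where the two gradings are equal. So both classes vanish, and $\ell_g(\cK)=0$.
\end{rem}

\end{document}
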